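\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cO}{\mathcal O}

\title{Minimal sets in graph bundles: a short proof of the\\ Kolyada--Snoha--Trofimchuk dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a minimal set, projecting onto the base, of a continuous fibre-preserving map of a compact graph bundle. Kolyada, Snoha and Trofimchuk proved that either $M$ is nowhere dense and its end-points are dense in it, or $M$ has nonempty interior and no end-points at all. We give a short, self-contained proof. A minimal map is almost one-to-one, and this forces it to be locally injective on every arc in a typical fibre of $M$. It is then enough to follow one typical orbit in the base and to pass to the closure. The same observation shortens the proof of their structure theorem for minimal sets with nonempty interior. Their description of a typical fibre in the nowhere dense case is proved as well.

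\medskip
\noindent\textbf{Keywords} Minimal set $\cdot$ graph bundle $\cdot$ skew product $\cdot$ almost one-to-one map

\noindent\textbf{Mathematics Subject Classification (2020)} Primary 37B05; Secondary 37B45
\end{abstract}

\section{Introduction and statement of main results}\label{S:intro}

A continuous selfmap $g$ of a compact metric space is \emph{minimal} if all its forward orbits are dense. A \emph{minimal set} of $g$ is a nonempty closed set $M$ such that $g(M)\subseteq M$ and $g|_M$ is minimal. One would like to know what such sets look like in a given space. On a graph they are the finite sets, the Cantor sets and the finite unions of disjoint circles \cite{BHS,Mai}. On a compact connected $2$-manifold, a minimal set other than the whole manifold is nowhere dense \cite{KST08}.

Kolyada, Snoha and Trofimchuk \cite{KST} treated fibre-preserving maps of graph bundles. The theorems stated below are theirs, and we keep their labels. What this paper contributes is a simpler proof.

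\subsection{Fibre-preserving maps of graph bundles}

A \emph{graph} $\Gamma$ is a nonempty compact metric space, connected or not, made of finitely many arcs (\emph{edges}) which can meet only at their ends (\emph{vertices}). We fix such a decomposition. A \emph{compact graph bundle} $(E,B,p,\Gamma)$ is a continuous surjection $p:E\to B$ of compact metric spaces such that $B$ is covered by \emph{charts}. These are open sets $W$ for which $p^{-1}(W)$ is identified with $W\times\Gamma$ by a homeomorphism turning $p$ into the first projection. For $b\in B$ and $A\subseteq E$ put $\Gamma_b=p^{-1}(b)$ and $A_b=A\cap\Gamma_b$. A property holds for a \emph{typical} $b$, or in a typical fibre, if it holds for all $b$ outside a set of first category in $B$.

The following assumptions are in force throughout.
\begin{quote}
$(E,B,p,\Gamma)$ is a compact graph bundle, $F:E\to E$ and $f:B\to B$ are continuous, $p\circ F=f\circ p$, and $M$ is a minimal set of $F$ with $p(M)=B$.
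\end{quote}
The map $f$ is then minimal, being a factor of $F|_M$. Neither map has to be invertible. The case of homeomorphisms of $B\times\mathbb S^1$ had been studied earlier by Huang and Yi \cite{HY}.

\subsection{End-points}

A \emph{$k$-star} consists of $k\ge1$ arcs, its \emph{branches}, which share one end, the \emph{centre}, and are otherwise disjoint. Deleting the other ends gives an \emph{open $k$-star}. Each point of a graph is the centre of a neighbourhood that is a $k$-star. The number $k$ is the \emph{order} of the point, and when $k\ge3$ we speak of a \emph{ramification point}. A \emph{circle} is a simple closed curve.

\begin{definition}[\cite{KST}]
Let $K$ be a closed subset of a graph. A point $x\in K$ is a \emph{star-like interior point} of $K$ if some relatively open subset of $K$ is an open $k$-star with centre $x$ and $k\ge2$. The other points of $K$ are its \emph{end-points}; they form the set $\End(K)$. For the minimal set $M$, put $\End(M)=\bigcup_{b\in B}\End(M_b)$.
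\end{definition}

\subsection{Main results}

Our main goal is the following dichotomy.

\begin{thmA}
Exactly one of the following holds:
\begin{enumerate}
\item[(A1)] $M$ is nowhere dense in $E$, and $\overline{\End(M)}=M$;
\item[(A2)] $M$ has nonempty interior in $E$, and $\End(M)=\emptyset$.
\end{enumerate}
If $\Gamma$ contains no circle, then (A1) holds.
\end{thmA}

Applying it to the interval bundle over the projection of a minimal set, one obtains:

\begin{corB}
Every minimal set $M$ of a continuous selfmap $(x,y)\mapsto(f(x),g(x,y))$ of $[0,1]^2$ is nowhere dense in $\pr_1(M)\times[0,1]$.
\end{corB}

Two further theorems describe the fibres of $M$ in the two cases. The first has eleven parts, all of which are stated and proved in Section~\ref{S:C}.

\begin{thmC}[shortened version]
In case (A2) there are an integer $m\ge1$ and a dense open set $\cO\subseteq B$ such that $M_z$ consists of $m$ disjoint circles for $z\in\cO$. Every other fibre of $M$ is a union of circles and properly contains a union of $m$ disjoint circles. If $f$ is monotone, or if $E=B\times\Gamma$ with $B$ locally connected, then $\cO=B$ and $M$ is a sub-bundle of $E$.
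\end{thmC}

\begin{thmE}
In case (A1), either $M_b$ is a Cantor set for typical $b$, or there is an integer $N\ge1$ such that $\card M_b=N$ for typical $b$.
\end{thmE}

Theorem D of \cite{KST} is a construction of examples with $\cO\ne B$. We neither use nor repeat it.

The difficulty in Theorem A comes from non-invertibility: by folding or collapsing an arc, $F$ might create an end-point. Arcs in fibres really can be collapsed \cite{KST01,ST}. The proof in \cite{KST}, the only earlier one we know of, analyses the preimage of an end-point in an \emph{arbitrary} fibre. A component of this preimage may be a whole subgraph. This requires the notion of a strongly star-like interior point, a series of lemmas on neighbourhoods of subgraphs formed by such points, a monotonicity statement, and several constructions of open sets whose removal does not change the image of $F|_M$.

We study the map only in \emph{typical} fibres, where neither folding nor collapsing occurs (Proposition~\ref{P:key}). To see this, we apply the Kuratowski--Ulam theorem to the set of points at which $F|_M$ fails to be one-to-one. The exceptional fibres need no local analysis, because $\Gamma$ has only finitely many closed subsets without end-points.

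Section~\ref{S:prelim} proves three standard facts and Section~\ref{S:arcs} contains the key step. Theorem A follows in Section~\ref{S:A}. Sections~\ref{S:C} and~\ref{S:E}, which are not needed for it, deal with Theorems C and E. No result of \cite{KST} is assumed.

\section{Dynamical and topological preliminaries}\label{S:prelim}

\subsection{Minimal maps}

Call $x$ a \emph{single point} of a map $g$ if $g^{-1}(g(x))=\{x\}$. The next lemma is known; see \cite{KST01} and, for part (b), \cite{BOT05}.

\begin{lemma}\label{L:min}
Let $g$ be a minimal selfmap of a compact metric space $X$.
\begin{enumerate}
\item[(a)] The map $g$ is onto. For each nonempty open set $U$ there is $L$ such that every $x\in X$ satisfies $g^j(x)\in U$ for some $0\le j\le L$.
\item[(b)] If $A$ is nonempty and closed and $A\subseteq g(A)$, then $A=X$.
\item[(c)] Preimages of sets of first category are of first category.
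\item[(d)] The non-single points of $g$ form a set of first category.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The closed set $g(X)$ contains an orbit, and the open sets $g^{-j}(U)$ cover the compact space $X$.

(b) Taking successive preimages in $A$ gives arbitrarily long pieces of orbits inside $A$. By (a), the open set $X\setminus A$ is empty.

(c), (d) For a nonempty open set $U$, the open set $U^*=X\setminus g(X\setminus U)$ is nonempty by (b). Clearly $g^{-1}(U^*)\subseteq U$, so $U^*\subseteq g(U)$. Hence the preimage of a closed nowhere dense set cannot contain $U$, and (c) follows. The non-single points form the union of the closed sets
\[
X_k=\{x:\ g(x)=g(y)\text{ for some $y$ with }d(x,y)\ge1/k\},\qquad k\ge1.
\]
If $U$ has diameter less than $1/k$, then its nonempty subset $g^{-1}(U^*)$ misses $X_k$. Thus $X_k$ has empty interior.
\end{proof}

\subsection{Category in the fibres}

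We use the Kuratowski--Ulam theorem \cite[Chapter 15]{Oxt} in the following form. A version of it appears in \cite[Section 7]{KST}, where it is applied to a nowhere dense set $M$ in the proof of Theorem E.

\begin{lemma}\label{L:KU}
If $A$ is of first category in $E$, then $A_b$ contains no arc for typical $b$.
\end{lemma}

\begin{proof}
Finitely many charts cover $B$, so we work in one chart $W$. Cover $A$ by closed nowhere dense sets $A^1,A^2,\dots$, and let $J$ run through a countable base of nonempty open sets of $\Gamma$. Each set $\{b\in W:\{b\}\times J\subseteq A^k\}$ is closed in $W$ and has empty interior. If $b$ lies in none of these countably many sets, then $A_b$ is of first category in $\Gamma_b$. An arc in a graph has nonempty interior, so by Baire's theorem $A_b$ contains no arc.
\end{proof}

\subsection{Closed sets without end-points}

Call $x$ a \emph{transit point} of a set $K$ if $x$ lies on an arc contained in $K$ and is not an end of that arc. Star-like interior points are transit points. The converse can fail at an individual point, but it holds in the following global form.

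\begin{lemma}\label{L:graph}
A closed set $K\subseteq\Gamma$ has no end-points if and only if all its points are transit points. Such a set is a union of edges. In particular, there are only finitely many such sets.
\end{lemma}

\begin{proof}
The ``only if'' part has just been noted. Suppose that all points of $K$ are transit points, and let $e$ be an edge with its ends removed. Then $K\cap e$ is both open and closed in $e$, so it is empty or equal to $e$. An arc passing through a vertex enters two of the edges at that vertex. Hence $K$ is a union of edges, and each vertex in $K$ belongs to at least two of them. This gives $\End(K)=\emptyset$.
\end{proof}

\section{Arcs in typical fibres}\label{S:arcs}

The next lemma is an elementary relative of the results of Blokh, Oversteegen and Tymchatyn \cite{BOT06} on almost one-to-one maps that must be embeddings.

\begin{lemma}\label{L:fold}
Let $\varphi$ be a continuous map of an arc $I$ into a graph. If the single points of $\varphi$ are dense in $I$, then $\varphi$ is locally injective.
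\end{lemma}

\begin{proof}
Identify $I$ with $[0,1]$. By continuity, it suffices to show that $\varphi$ is injective on every interval which it maps into a star. Suppose that $\varphi(u)=\varphi(v)$ for points $u<v$ of such an interval. The continuum $T=\varphi([u,v])$ is a point or a star, so $T\setminus\{y\}$ is disconnected for all but finitely many $y\in T$. On the other hand, for each single point $t\in(u,v)$ the set
\[
T\setminus\{\varphi(t)\}=\varphi([u,t))\cup\varphi((t,v])
\]
is connected, because both terms contain $\varphi(u)$. There are infinitely many such $t$ and their images are distinct, a contradiction.
\end{proof}

We can now make the key step. It takes the place of the monotonicity statement in \cite[Section 5]{KST}, and it requires no knowledge of how $M$ looks near the arc in question.

\begin{proposition}\label{P:key}
There is a residual set $R\subseteq B$ with $f(R)\subseteq R$ such that, for every $b\in R$,
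\begin{enumerate}
\item[(a)] $F(M_b)=M_{f(b)}$;
\item[(b)] every arc in $M_b$ contains a single point of $F|_M$;
\item[(c)] the restriction of $F$ to any arc in $M_b$ is locally injective. In particular, $F$ sends transit points of $M_b$ to transit points of $M_{f(b)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $F(M)=M$, property (a) holds whenever $b$ is a single point of $f$. By Lemma~\ref{L:min}(d) this is the case for typical $b$. By the same lemma, the non-single points of $F|_M$ form a set of first category in $M$, and therefore in $E$. So Lemma~\ref{L:KU} gives (b) for typical $b$.

Let $G$ be the residual set where (a) and (b) hold, and put $R=\bigcap_{n\ge0}f^{-n}(G)$. Then $f(R)\subseteq R\subseteq G$, and $R$ is residual by Lemma~\ref{L:min}(c). Finally, (b) applied to subarcs shows that single points are dense in each arc in $M_b$. Hence (c) follows from Lemma~\ref{L:fold}.
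\end{proof}

From now on $R$ denotes this set. Whenever we work in a chart, we write $M_z=\{z\}\times K_z$ with $K_z\subseteq\Gamma$.

\section{Proof of Theorem A}\label{S:A}

As $M$ is closed and nonempty, the theorem can be restated as follows.

\begin{thmA}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ has nonempty interior in $E$;
\item[(ii)] $\End(M)$ is not dense in $M$;
\item[(iii)] $\End(M)=\emptyset$.
\end{enumerate}
They can hold only if $\Gamma$ contains a circle.
\end{thmA}

\begin{proof}
(i)$\Rightarrow$(ii). In some chart, $M$ contains a nonempty open set $W\times J$, where $J$ is an open interval inside an edge. This set misses $\End(M)$.

(ii)$\Rightarrow$(iii). Take $L$ from Lemma~\ref{L:min}(a) for the map $F|_M$ and the set $U=M\setminus\overline{\End(M)}$. Fix $b\in R$ and put $b_n=f^n(b)\in R$.

Let $n\ge L$ and $y\in M_{b_n}$. By Proposition~\ref{P:key}(a), $y=F^n(x)$ for some $x\in M_b$. For some $j\le L$ the point $F^j(x)$ lies in $U$, so it is a transit point of $M_{b_j}$. Applying Proposition~\ref{P:key}(c) $n-j$ times, we see that $y$ is a transit point of $M_{b_n}$. By Lemma~\ref{L:graph},
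\begin{equation}\label{E:orbit}
\End(M_{b_n})=\emptyset\qquad\text{for all }n\ge L.
\end{equation}

Now take any $z\in B$ and $y\in M_z$, and work in a chart around $z$. The set $\bigcup_{n\ge L}M_{b_n}$ contains an orbit, so $y$ is the limit of points $y_k\in M_{b_{n_k}}$ with $n_k\ge L$. By \eqref{E:orbit} and Lemma~\ref{L:graph}, there are only finitely many possibilities for $K_{b_{n_k}}$. After passing to a subsequence, all these sets equal one closed set $K$ without end-points. Since $K$ and $M$ are closed,
\[
y\in\{z\}\times K\subseteq M_z .
\]
Thus every $y\in M_z$ is a transit point of $M_z$, and $\End(M_z)=\emptyset$ by Lemma~\ref{L:graph}.

(iii)$\Rightarrow$(i). Every $M_b$ is nonempty and has no end-points, so it contains an arc. By Lemma~\ref{L:KU}, the closed set $M$ is not nowhere dense.

Finally, in a graph without circles every nonempty union of edges has an end-point. So (iii) is impossible for such $\Gamma$, by Lemma~\ref{L:graph}.
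\end{proof}

\section{Proof of Theorem C}\label{S:C}

In this section $M$ has nonempty interior. By Theorem A and Lemma~\ref{L:graph}, each $K_z$ is a union of edges and has no end-points. For an edge $e$, the condition $e\subseteq K_w$ is closed in $w$. Therefore, in any chart,
\begin{equation}\label{E:usc}
K_w\subseteq K_z\qquad\text{for all $w$ sufficiently close to $z$.}
\end{equation}

\begin{proposition}\label{P:circles}
For $b\in R$, the set $M_b$ is a union of disjoint circles and $F$ maps it homeomorphically onto $M_{f(b)}$.
\end{proposition}

\begin{proof}
A point $x\in M_b$ is the centre of a star neighbourhood in $M_b$ with at least two branches. Any two branches form an arc. So, by Proposition~\ref{P:key}(c), $F$ is injective on the star once the branches are short enough. Hence $F$ sends ramification points of $M_b$ to ramification points of $M_{f(b)}$.

The orbit of such a point would stay in the set $V$ of all ramification points of the graphs $\Gamma_z$, $z\in B$. In a chart $W$, the set $V$ is the product of $W$ and a finite set. So $V$ is closed and minimality would give $M\subseteq V$, although $M_b$ is infinite. Thus all points of $M_b$ have order $2$ in $M_b$, that is, $M_b$ is a union of disjoint circles. The same holds for $M_{f(b)}$.

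The map $F:M_b\to M_{f(b)}$ is a locally injective surjection between finite unions of disjoint circles, hence it is open. If it identified two distinct points $x$ and $y$, then every point of $M_b$ near $x$ would have the same image as some point near $y$. This contradicts Proposition~\ref{P:key}(b).
\end{proof}

The full statement uses one more notion from \cite{KST}. In a chart, $(z,q)\in M$ is a \emph{strongly star-like interior point} if $q$ is the centre of an open star $\Sigma$, open in $\Gamma$, with this property: for all $w$ in a neighbourhood of $z$, the set $K_w\cap\Sigma$ lies in $K_z$ and is either empty or a union of at least two whole branches of $\Sigma$. A map is \emph{monotone} if the preimages of points are connected. Limits of sets are taken in the Hausdorff metric.

\begin{thmC}[full version]
Let $M$ have nonempty interior.
\begin{enumerate}
\item[(C1)] All points of $M$ are strongly star-like interior points.
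\item[(C2)] If $B$ is infinite then, in any chart, each $(z,q)\in M$ is a limit of points $(z_n,q)\in M$ with $z_n\ne z$.
\item[(C3)] The set of those $z$ for which $M_z$ has a ramification point is closed and nowhere dense.
\item[(C4)] For some $m\ge1$, the set $\cO=\{z:M_z\text{ consists of $m$ disjoint circles}\}$ is open and dense. For $z\notin\cO$, the set $M_z$ is a union of circles and properly contains a union of $m$ disjoint circles.
\item[(C5)] In any chart, $z\mapsto K_z$ is locally constant on $\cO$. Thus, if $\cO=B$, then $M$ is a sub-bundle with $m$ disjoint circles as its fibre. If, in addition, $E=B\times\Gamma$ and $B$ is connected, then $M$ is a direct product.
\item[(C6)] $M\cap p^{-1}(\cO)$ is dense in $M$.
\item[(C7)] Say that a circle is \emph{generating} if it is a limit of circles lying in fibres of $M$ over $\cO$. The generating circles have union $M$. All circles in $M_z$ are generating if $z\in\cO$. If $z\notin\cO$, then $M_z$ contains at least $m+1$ generating circles, among which are $m$ disjoint ones.
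\item[(C8)] For $z\in\cO$, the set $F(M_z)$ consists of $m$ disjoint circles.
\item[(C9)] The image of a generating circle is a generating circle.
\item[(C10)] If $f$ is monotone, then $\cO=B$.
\item[(C11)] If $E=B\times\Gamma$ with $B$ locally connected, then $\cO=B$.
\end{enumerate}
\end{thmC}

In \cite{KST}, parts (C7) and (C9) also mention that non-generating circles can occur and can have images that are not circles. These remarks describe the examples of Theorem D and are left out here.

\begin{proof}
Let $\Omega$ be the orbit of a point of $R$. It is dense in $B$, and $M\cap p^{-1}(\Omega)$ is dense in $M$. By Proposition~\ref{P:circles}, all fibres of $M$ over $\Omega$ consist of the same number $m$ of disjoint circles. Define $\cO$ with this $m$, so that $\Omega\subseteq\cO$. The limit argument following \eqref{E:orbit} shows that, in any chart,
\begin{equation}\label{E:limit}
\begin{split}
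&\text{for each $(z,q)\in M$ there are a set $K$ and points $w_k\in\Omega$ such that}\\
&\text{$w_k\to z$, \quad $K_{w_k}=K$ for all $k$, \quad and \quad $q\in K\subseteq K_z$.}
\end{split}
\end{equation}

\emph{(C4)--(C7).} In \eqref{E:limit}, the set $\{z\}\times K$ consists of $m$ disjoint generating circles. So every fibre of $M$ is a union of generating circles and contains $m$ disjoint ones. If $z\notin\cO$, it must contain a further one. If $z\in\cO$ and $w$ is close to $z$, then $K_w$ contains $m$ disjoint circles and lies in $K_z$ by \eqref{E:usc}. Hence $K_w=K_z$. This proves (C5) and shows that $\cO$ is open. The density statements follow from $\Omega\subseteq\cO$. Circles in fibres of $M$ over $\cO$ are generating by definition.

\medskip
\emph{(C1)--(C3).} For (C1), take a small open star $\Sigma$ around $q$ that contains no vertex, except possibly $q$. It has the required property by \eqref{E:usc}, since each $K_w$ is a union of edges and has no end-points.

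If $B$ is infinite, it has no isolated point, because such a point would be periodic. By (C5) we may then move the points $w_k$ in \eqref{E:limit} slightly, so that they differ from $z$ and still satisfy $K_{w_k}=K$. This gives (C2).

By \eqref{E:usc}, the set of those $z$ for which $M_z$ has no ramification point is open. It contains $\cO$, which gives (C3).

\medskip
\emph{(C8), (C9).} Since $\Gamma$ contains finitely many circles, a limit of circles lying in fibres is a circle. The same is true for unions of $m$ disjoint circles. Let $z\in\cO$ and $\Omega\ni w_k\to z$. By (C5) we have $M_{w_k}\to M_z$, so $F(M_z)=\lim M_{f(w_k)}$. This proves (C8). By (C5) again, every generating circle is a limit of circles in fibres of $M$ over $\Omega$. By Proposition~\ref{P:circles}, $F$ maps these onto circles of the same kind, and (C9) follows by continuity.

\medskip
\emph{(C10).} Here we argue as in \cite{KST}. Suppose that $f^{-1}(w)\subseteq\cO$. On the connected set $f^{-1}(w)$, the map $z\mapsto F(M_z)$ is continuous by (C5) and takes finitely many values by (C8). So it is constant. As $F(M)=M$, its value is $M_w$, and $w\in\cO$ by (C8). We have shown that $B\setminus\cO\subseteq f(B\setminus\cO)$. By Lemma~\ref{L:min}(b), the proper closed set $B\setminus\cO$ is empty.

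\medskip
\emph{(C11).} Let $\mathcal C$ be the finite discrete set of circles in $\Gamma$, and put
\[
X=\{(z,C)\in B\times\mathcal C:\ \{z\}\times C\text{ is a generating circle}\}.
\]
The topology of $B\times\mathcal C$ agrees with that of the Hausdorff metric. Hence $X$ is the closure of its part over $\cO$, and by (C9) the map $F$ induces a continuous map $g:X\to X$.

This map is minimal. Indeed, let $X'\subseteq X$ be nonempty, closed and invariant. The union of the circles in $X'$ is closed and $F$-invariant, so it equals $M$. Distinct circles in fibres of $M$ over $\cO$ are disjoint, so $X'$ contains all of them. Thus $X'=X$.

By (C5) and local connectedness, $X$ has a nonempty connected open subset $P$. By Lemma~\ref{L:min}(a), $X=g^L(X)=\bigcup_{j=0}^Lg^j(P)$ for some $L$. So $X$ has finitely many components; they correspond to the maximal cylinders of \cite{KST}. The surjection $g$ permutes them, and some iterate $g^r$, $r\ge1$, maps each of them into itself.

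Let $Q\times\{C\}$ be a component. Then $Q$ is closed and $f^r(Q)\subseteq Q$, so $Q$ contains a minimal set $Y$ of $f^r$. The sets $Y,f(Y),\dots,f^{r-1}(Y)$ are minimal for $f^r$, so any two are equal or disjoint. They cover $B$, since $f$ is minimal. Therefore $Y$ is open and closed in $B$, and $Q=Y$ by connectedness. It follows that $X$ is open and closed in $B\times\mathcal C$. By (C7), the set $K_z=\bigcup\{C:(z,C)\in X\}$ is then locally constant on all of $B$. As $\cO$ is dense, $\cO=B$.
\end{proof}

\section{Proof of Theorem E}\label{S:E}

This section is included for completeness. It condenses the argument of \cite[Section 7]{KST}, which builds on \cite[Theorem 6.1]{HY}.

\begin{thmE}
If $M$ is nowhere dense, then one of the following holds:
\begin{enumerate}
\item[(E1)] $M_b$ is a Cantor set for typical $b$;
\item[(E2)] for some integer $N\ge1$, $\card M_b=N$ for typical $b$.
\end{enumerate}
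\end{thmE}

\begin{proof}
Let $U^1,U^2,\dots$ be a base of open sets of $M$. Remove from $R$ the boundaries of the closed sets $p(\overline{U^i})$ and all their iterated $f$-preimages. By Lemma~\ref{L:min}(c), we are left with a residual set $R'$ such that $f(R')\subseteq R'$. We claim that, for $b\in R'$, an open set $V\subseteq M$ and an integer $k\ge1$,
\begin{equation}\label{E:lsc}
\card V_b\ge k\quad\Longrightarrow\quad\card V_z\ge k\ \text{ for all $z$ near $b$.}
\end{equation}
Indeed, surround $k$ points of $V_b$ by sets $U^i$ with disjoint closures contained in $V$. The point $b$ lies in the interior of each of the corresponding sets $p(\overline{U^i})$.

By Lemma~\ref{L:KU}, a typical $M_b$ contains no arc, so it is a Cantor set unless it has an isolated point. Suppose that (E1) fails. Then one of the sets $\{b:\card(U^i)_b=1\}$ is of second category, hence dense in some nonempty open set $W$. The set $U=U^i\cap p^{-1}(W)$ is nonempty and open in $M$. By \eqref{E:lsc}, $\card U_b\le1$ for all $b\in R'$. Take $L$ for $U$ from Lemma~\ref{L:min}(a). For $b\in R'$, the set
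\[
M_{f^L(b)}=F^L(M_b)\subseteq\bigcup_{j=0}^{L}F^{L-j}\bigl(U_{f^j(b)}\bigr)
\]
is finite. Let $N$ be the least cardinality of a fibre of $M$ over $R'$, attained over a point $a\in R'$. The fibres $M_{f^n(a)}=F^n(M_a)$ have at most $N$ points, and the orbit of $a$ is dense. So \eqref{E:lsc} with $V=M$ and $k=N+1$ shows that $\card M_b=N$ for every $b\in R'$.
\end{proof}

\end{document}
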